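\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
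\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\divf}{\operatorname{div}}
\newcommand{\cdh}{{\rm cdh}}

\begin{document}
\title{Negative $K$-theory of coherent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Negative $K$-theory, $K$-regularity, Coherent rings, cdh cohomology}
\subjclass[2020]{Primary 19D35; Secondary 13E15, 14B05}

\maketitle

\begin{quote}\emph{Abstract.}
We show that neither half of Weibel's $K$-dimension conjecture extends from
Noetherian rings to stably coherent rings. For every $d \ge 1$, we construct a
stably coherent local domain of Krull dimension $d$, integrally closed if
$d \ge 2$, which has nonzero $K_{-d-1}$ and is not $K_{-d}$-regular. For
coherent domains of dimension one, both vanishing and regularity fail in
arbitrarily low degrees.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
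Weibel's $K$-dimension conjecture \cite[Ques.~2.9]{Weibel} predicts that a
Noetherian ring $R$ of Krull dimension $d$ has $K_{-n}(R) = 0$ for $n > d$ and
is $K_{-d}$-regular. It was proved by Corti\~nas-Haesemeyer-Schlichting-Weibel
\cite{CHSW} for rings essentially of finite type over a field of characteristic
zero, and by Kerz-Strunk-Tamme \cite[Thm.~B]{KST} in general. Since
non-Noetherian rings are now a standard tool in $K$-theory, one would like to
know how much finiteness this theorem really requires.

The usual substitute for the Noetherian hypothesis is coherence. A ring $R$ is
\emph{coherent} if its finitely generated ideals are finitely presented, and
\emph{stably coherent} if $R[t_1, \ldots, t_s]$ is coherent for all $s \ge 0$
(see \cite{Glaz}). The latter condition is enough to extend the classical
theorems on regular Noetherian rings. In particular, regular stably coherent
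rings, such as valuation rings, are $K$-regular and have no negative $K$-groups
(see \cite[\S~3]{KM}). In this paper, we decide whether stable coherence is also
enough for Weibel's conjecture. The answer is negative in every positive
dimension.

\subsection{Main results}\label{sec:MR}
Two facts are known about Weibel's bound for arbitrary commutative rings. First,
the vanishing theorem holds if the Krull dimension is replaced by the valuative
dimension, which may be larger (see \cite[Thm.~6.5]{KeST}, and also \cite{KM}
and \cite{EHIK}). Second, Kelly \cite{Kelly} recently constructed, for each
$n \ge 2$, a local domain $T$ of Krull dimension one with $K_{-n}(T) \cong \Z$.

Kelly's rings are not coherent. Indeed, they have the form $T = k + I$, where $k$
is a field and $I$ is a nonzero ideal of an overring $O$ which is not integral
over $T$. Hence $I$ is not finitely generated over $T$, although it equals
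$\{a \in T \mid ay \in T\}$ for any $y \in O \setminus T$. These examples
therefore leave the coherent case open. The regularity half of the conjecture
is not treated in op.\ cit.

We write $NK_i(R)$ for the cokernel of $K_i(R) \to K_i(R[t])$, so that a
$K_i$-regular ring has $NK_i(R) = 0$. Our main theorem is as follows.

\begin{thm}\label{thm:Main}
Let $d \ge 1$ be an integer. There exists a stably coherent local domain
$R \supset \Q$ of Krull dimension $d$ with the following properties.
\begin{enumerate}
\item $K_{-d-1}(R) \neq 0$.
\item $NK_{-d}(R) \neq 0$.
\item $R$ is integrally closed if $d \ge 2$.
\end{enumerate}
\end{thm}

The restrictions on $d$ are necessary. Rings of Krull dimension zero have no
negative $K$-groups (see \cite[Rem.~3]{Kelly}), and an integrally closed
coherent local domain of dimension one is a valuation ring
(see Remark~\ref{remk:Normal}).

If we ask for coherence in only one variable, then the Krull dimension imposes
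no bound at all.

\begin{thm}\label{thm:Dim-one}
Let $n \ge 1$ be an integer. There exists a local domain $R \supset \Q$ of Krull
dimension one such that $R$ and $R[t]$ are coherent, and
\[
  K_{-n-1}(R) \neq 0, \qquad NK_{-n}(R) \neq 0.
\]
\end{thm}

\subsection{Applications}\label{sec:App}
The method by which we achieve coherence does not involve $K$-theory, and it
applies to other one-dimensional domains.

\subsubsection{Coherent subrings of one-dimensional domains}
We obtain the following approximation theorem.

\begin{thm}\label{thm:Approx}
Let $T$ be a local domain of Krull dimension one containing a countable field
$k$, and let $S \subset T$ be a finite subset.
\begin{enumerate}
\item $S$ lies in a one-dimensional local subring $R \subset T$ such that $R$
and $R[t]$ are coherent.
\item Assume that $k$ maps onto the residue field of $T$ and that $\Frac(T)$ has
finite transcendence degree $e \ge 2$ over $k$. Then $S$ also lies in a stably
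coherent local subring of $T$ of Krull dimension $e-1$.
\end{enumerate}
\end{thm}

One can take $k$ to be the prime field in (1). Thus, for a functor from rings to
abelian groups which commutes with filtered colimits, vanishing on
one-dimensional local domains containing a field can be tested on the coherent
ones.

\subsubsection{Examples in positive characteristic}
Applying Theorem~\ref{thm:Approx} to Kelly's rings, we see that the failure of
vanishing is not special to characteristic zero.

\begin{cor}\label{cor:Char-p}
Let $p$ be a prime and $d \ge 1$ an integer. There exist a stably coherent local
domain of Krull dimension $d$ and a coherent local domain of Krull dimension
one, both of characteristic $p$, whose $K_{-d-1}$ has $\Z$ as a direct summand.
\end{cor}

Our stably coherent examples exceed Weibel's bound by one. We do not know the
answer to the following, even for $d = 1$.

\begin{ques}\label{ques:Bound}
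Is there an integer $b(d)$ such that $K_{-n}(R) = 0$ for all $n > b(d)$ and all
stably coherent rings $R$ of Krull dimension $d$?
\end{ques}

\subsection{Overview of proofs}\label{sec:Outline}
Our examples lie between a Noetherian local domain $A$ of dimension $d+1$ and a
one-dimensional local domain $T$. We produce $K$-classes of $A$ which survive in
$T$. They then survive in every intermediate ring.

This is done in \S~\ref{sec:K-thry}. The ring $A$ is an isolated hypersurface
singularity whose tangent cone is a union of hyperplanes. Isolated singularities
with nonzero bottom $K$-group go back to Reid \cite{Reid}, and the idea of
collapsing a family of valuations to one closed point while retaining a negative
$K$-class is taken from \cite{Kelly}. In place of the toric valuations used
there, we take all divisorial valuations along which a generator of the
canonical module of $A$ has a pole. A log canonical threshold shows that this
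family is small enough for $T$ to have dimension one. The
Grauert-Riemenschneider theorem shows that it is large enough to detect classes
in both $K_{-d-1}$ and $NK_{-d}$.

In \S~\ref{sec:Pf-main}, we build a tower of Noetherian local rings between $A$
and $T$ by adjoining fractions $h/g$ one at a time. The fractions are chosen so
that each ideal of each polynomial ring eventually acquires no new relations,
while every chain of primes of length $d+1$ is eventually broken. This proves
Theorem~\ref{thm:Main}. In \S~\ref{sec:Dim-one}, we adjoin several fractions at
a time to prove Theorem~\ref{thm:Dim-one} and the applications.

\subsection{Notations}\label{sec:Notn}
Rings are commutative and unital, and dimension means Krull dimension. The
maximal ideal of a local ring $A$ is denoted by $\fm_A$. A local ring $T$
\emph{dominates} a local subring $A$ if $\fm_T \cap A = \fm_A$. Cohomology
without a subscript is Zariski cohomology. We shall repeatedly use that a local
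domain $T$ which is not a field has dimension one if and only if
\begin{equation}\label{eqn:Arch}
  h^n/g \in \fm_T \ \text{ for all } h \in \fm_T, \ 0 \neq g \in T
  \text{ and } n \gg 0.
\end{equation}

\section{Negative $K$-groups of a one-dimensional overring}\label{sec:K-thry}
We fix an integer $d \ge 1$. In this section, we shall construct the rings
$A \subset T$ described in \S~\ref{sec:Outline} and compare their negative
$K$-groups. All schemes here are essentially of finite type over $\Q$.

\subsection{Review of negative $K$-theory and cdh cohomology}\label{sec:Review}
The functors $K_i$ and $NK_i$ commute with filtered colimits of rings. We shall
also need the following facts.

\begin{enumerate}
\item[(K1)] Let $Y \to X$ be a proper morphism which is an isomorphism outside a
closed subset $W \subset X$, and let $D$ be the inverse image of $W$. For
$F \in \{\Z, \sO\}$, there is a natural exact sequence
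\[
  H^i_\cdh(X,F) \to H^i_\cdh(Y,F) \oplus H^i_\cdh(W,F) \to H^i_\cdh(D,F)
  \xrightarrow{\partial} H^{i+1}_\cdh(X,F).
\]
\item[(K2)] If $X$ is regular, then $H^i(X, \sO) \cong H^i_\cdh(X, \sO)$ for all
$i$ and $H^i_\cdh(X, \Z) = 0$ for $i > 0$ (see \cite[\S~6]{CHSW} and
\cite[Lect.~13]{MVW}). By (K1) and induction on the number of components, the
first isomorphism also holds for a reduced simple normal crossing divisor on a
regular scheme.
\item[(K3)] On schemes of dimension at most $d+1$, there is a natural
isomorphism $K_{-d-1}(X) \cong H^{d+1}_\cdh(X, \Z)$ (see \cite{CHSW} or
\cite[Cor.~D]{KST}).
\item[(K4)] For $X = \Spec(B)$, the group $H^d_\cdh(X, \sO) \otimes_\Q t\Q[t]$ is
a natural direct summand of $NK_{-d}(B)$. It is the summand of weight one in
\cite[Thm.~0.1]{CHWW}.
\end{enumerate}

\subsection{The hypersurface and its blow-up}\label{sec:Hyper}
We let $\Phi = x_0 \cdots x_{d+1}(x_0 + \cdots + x_{d+1})$. Its zero locus
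$E \subset \P^{d+1}_\Q$ is a union of $d+3$ hyperplanes in general position.
Using Bertini's theorem, we choose a form $\Psi$ of degree $d+4$ such that
$\{\Psi = 0\}$ is smooth and $\{\Phi\Psi = 0\}$ is a simple normal crossing
divisor. We set
\[
  A = \Q[x_0, \ldots, x_{d+1}]_{(x_0, \ldots, x_{d+1})}/(\Phi + \Psi), \qquad
  X = \Spec(A).
\]
Let $\pi \colon Y \to X$ be the blow-up of the closed point. Its exceptional
divisor is $E$, and $\fm_A\sO_Y = \sO_Y(-E)$.

Near a point of $E$, the scheme $Y$ is given in suitable \'etale coordinates
$y_1, \ldots, y_{d+1}, z$ by one of the equations
\[
  y_1 \cdots y_r = z \qquad \text{or} \qquad y_1 \cdots y_r = z y_{r+1},
\]
with $E = \{z = 0\}$. These are normal Gorenstein toric varieties, smooth where
$z \neq 0$, on which $\{z=0\}$ is a reduced torus invariant divisor. Every point
of $Y$ specializes to a point of $E$. Hence $Y$ has canonical Gorenstein
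singularities and the pair $(Y,E)$ is log canonical (see \cite[\S~11.4]{CLS} and
\cite{KoM}). Moreover, $Y \setminus E$ is regular. It follows that $A$ is a
normal Cohen-Macaulay domain of dimension $d+1$.

Let $\omega$ be the Poincar\'e residue of
$dx_0 \wedge \cdots \wedge dx_{d+1}/(\Phi + \Psi)$. On a normal birational model
of $X$, the canonical divisor will always mean the divisor of $\omega$. Since
$A$ has multiplicity $d+3$, adjunction gives
\begin{equation}\label{eqn:Can}
  K_Y = \big((d+1) - (d+3)\big)E = -2E.
\end{equation}

\begin{lem}\label{lem:Classes}
There exist $\beta \in H^d(E, \Z)$, $\xi \in H^d(Y, \sO_Y)$ and
$\ell \in \fm_A$ such that $\beta$ and $\xi$ have the same image in
$H^d(E, \sO_E)$ and $\ell\xi \neq 0$.
\end{lem}
\begin{proof}
The sheaves $\Z$ and $\sO_E$ have Mayer-Vietoris resolutions by the
corresponding sheaves on the intersections of the components of $E$. The
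nonempty intersections are projective spaces over $\Q$. We conclude that
$H^d(E, \Z) \otimes \Q \to H^d(E, \sO_E)$ is an isomorphism. The target is dual
to $H^0(E, \sO_E(1))$, so we can choose $\beta$ with nonzero image. This image
lifts to a class $\xi \in H^d(Y, \sO_Y)$, because the fibers of $\pi$ have
dimension at most $d$ and so $H^{d+1}(Y, \sO_Y(-E)) = 0$.

By \eqref{eqn:Can}, the dualizing sheaf of $2E$ is trivial. Serre duality thus
gives a perfect pairing between $H^d(2E, \sO_{2E})$ and $H^0(2E, \sO_{2E})$,
compatible with the action of $A$. The restriction map
$H^d(2E, \sO_{2E}) \to H^d(E, \sO_E)$ is dual to the inclusion of
$H^0(E, \sO_E(-E)) = \fm_A/\fm_A^2$ in $H^0(2E, \sO_{2E})$. As $\xi|_E \neq 0$,
there exists $\ell \in \fm_A$ with
$\langle \ell\xi, 1 \rangle = \langle \xi, \ell \rangle \neq 0$.
\end{proof}

By a \emph{resolution} of $Y$, we shall mean a projective birational morphism
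$f \colon Y' \to Y$ with $Y'$ regular and integral. The divisor
$K_{Y'/Y} = K_{Y'} + 2f^*E$ is then effective. For $0 \neq \phi \in A$, we let
$Z_\phi$ be the polar divisor of $\phi\omega$ on $Y'$, that is, the least
effective divisor such that $\divf(\phi) + K_{Y'} + Z_\phi \ge 0$. Note that
$Z_\phi \le Z_1 \le 2f^*E$.

\begin{lem}\label{lem:Polar}
Let $f \colon Y' \to Y$ be a resolution and let $0 \neq \phi \in A$.
\begin{enumerate}
\item If $\phi \in \fm_A$, then $Z_\phi$ is reduced.
\item If $\eta \in H^d(Y, \sO_Y)$ dies in $H^d(Z_\phi, \sO_{Z_\phi})$, then
$\phi\eta = 0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\phi \in \fm_A$, then $\divf(\phi) + K_{Y'} \ge K_{Y'/Y} - f^*E$. The
coefficients of the right side are at least $-1$ because $(Y,E)$ is log
canonical. This proves (1).

The hypothesis of (2) says that $f^*\eta$ lifts to
$H^d(Y', \sO_{Y'}(-Z_\phi))$. Multiplication by $\phi$ factors as
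\[
  \sO_{Y'}(-Z_\phi) \xrightarrow{\phi} \sO_{Y'}(K_{Y'}) \hookrightarrow
  \sO_{Y'}(K_{Y'/Y}).
\]
We have $H^d(Y', \sO_{Y'}(K_{Y'})) = 0$ by the Grauert-Riemenschneider theorem
for $Y' \to X$. Hence $\phi\eta$ dies in $H^d(Y', \sO_{Y'}(K_{Y'/Y}))$. On the
other hand, $Y$ has rational Gorenstein singularities, so the canonical map
$\sO_Y \to {\bf R}f_*\sO_{Y'}(K_{Y'/Y})$ is an isomorphism. Therefore
$\phi\eta = 0$.
\end{proof}

\subsection{The overring}\label{sec:Overring}
Let $\sV$ be the set of valuations of $\Frac(A)$ defined by the components of
the divisors $Z_1$ on all resolutions of $Y$. It contains the valuations given
by the components of $E$. For $v \in \sV$, we have $v(\fm_A) > 0$, where
$v(\fm_A)$ is the least value of $v$ on $\fm_A$. We define
\[
  I = \{a \in \Frac(A) \mid \text{there is } \epsilon > 0 \text{ such that }
  v(a) \ge \epsilon\, v(\fm_A) \text{ for all } v \in \sV\}
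\]
and $T = \Q + I$.

\begin{lem}\label{lem:T}
$T$ is a one-dimensional local domain with maximal ideal $I$, and it dominates
$A$.
\end{lem}
\begin{proof}
The set $I$ is a $\Q$-vector space, closed under multiplication, which contains
$\fm_A$ but not $1$. For $c \in \Q^\times$ and $a \in I$, the element
$(c+a)^{-1} - c^{-1} = -a/(c(c+a))$ has the same values on $\sV$ as $a$. Thus $T$
is local with maximal ideal $I$, and it dominates $A = \Q + \fm_A$.

For $v \in \sV$, let $a_v$ be the corresponding coefficient of $K_{Y'/Y}$. Since
$\omega$ has a pole at $v$, we get $a_v + 1 \le 2v(\fm_A)$ from \eqref{eqn:Can}.
Let $0 \neq g \in A$. As $Y$ has canonical singularities, the pair
$(Y, c \cdot \divf(g))$ is log canonical for some rational number $c > 0$. This
yields
\[
  c\, v(g) \le a_v + 1 \le 2v(\fm_A) \ \text{ for all } v \in \sV.
\]
Consequently, $v(g)/v(\fm_A)$ is bounded on $\sV$ for every
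$g \in \Frac(A)^\times$. This implies \eqref{eqn:Arch}.
\end{proof}

We can now prove the result for which $T$ was designed.

\begin{prop}\label{prop:Survive}
The maps $K_{-d-1}(A) \to K_{-d-1}(T)$ and $NK_{-d}(A) \to NK_{-d}(T)$ are
nonzero.
\end{prop}
\begin{proof}
We take $\beta, \xi$ and $\ell$ from Lemma~\ref{lem:Classes}, and use the same
letters for Zariski classes and their images in cdh cohomology. We apply (K1) to
$\pi$ and the closed point of $X$. We let
$\alpha = \partial(\beta) \in H^{d+1}_\cdh(X, \Z)$. Since $\ell\xi$ vanishes on
$E$, it is the pull-back of a class $\gamma \in H^d_\cdh(X, \sO)$.

For a finite subset $S \subset I$, we write $B = A[S]$ and
$\fn = I \cap B = (\fm_A, S)$. The ring $T$ is the directed union of the rings
$B_\fn$, which have dimension $d+1$. In view of (K3) and (K4), it is enough to
show that $\alpha$ and $\gamma$ have nonzero pull-backs to each
$X' = \Spec(B_\fn)$.

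\vskip .2cm

{\bf Step~1.}
We choose a resolution $f \colon Y' \to Y$ such that every $s \in S$ defines a
morphism $Y' \to \P^1$ and $f^*E$ has simple normal crossing support. Let
$U \subset Y'$ be the inverse image of $X \times \A^S$ under the proper morphism
$Y' \to X \times (\P^1)^S$. The induced morphism $U \to \Spec(B)$ is proper and
birational. Let $U' \to X'$ be its base change. Then $U'$ is regular.

Each $s \in S$ has positive order along each component of $Z_1$, so the morphism
$s \colon Y' \to \P^1$ maps the support of $Z_1$ to $0$. This support also maps
to the closed point of $X$. Hence it is contained in $U$ and lies over $\fn$.
In particular, $Z_1$ and $Z_\ell$ are closed subschemes of $U'$.

\vskip .2cm

{\bf Step~2.}
The pull-back of $\gamma$ to $H^d_\cdh(U', \sO) = H^d(U', \sO)$ is the pull-back
of $\ell\xi$. Its restriction to $Z_1$ is nonzero by Lemma~\ref{lem:Polar}(2),
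applied with $\phi = 1$ and $\eta = \ell\xi$. Since $U' \to X$ factors through
$X'$, the class $\gamma$ does not die on $X'$.

\vskip .2cm

{\bf Step~3.}
We choose $0 \neq a \in \fm_A$ such that $U' \to X'$ is an isomorphism after
inverting $a$. Let $W \subset X$, $D \subset Y$, $W' \subset X'$ and
$D' \subset U'$ be the zero loci of $a$. As $\dim(D) = d$, Grothendieck's
vanishing theorem shows that $\beta$ extends to a class
$\beta_D \in H^d(D, \Z)$. The naturality of (K1) gives
$\partial(\beta_D) = \alpha$.

Suppose that $\alpha$ dies on $X'$. We apply (K1) to $U' \to X'$ and $W'$. Since
$H^d_\cdh(U', \Z) = 0$, the pull-back of $\beta_D$ to $H^d_\cdh(D', \Z)$ comes
from $H^d_\cdh(W', \Z)$. The subscheme $Z_\ell \subset D'$ is reduced by
Lemma~\ref{lem:Polar}(1). It therefore maps to $E$, and its map to $W'$ factors
through the closed point $\Spec(\Q)$. It follows that $\beta$ dies in
$H^d_\cdh(Z_\ell, \Z)$, and hence that $\xi$ dies in $H^d_\cdh(Z_\ell, \sO)$. The
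last group is $H^d(Z_\ell, \sO)$ by (K2). Lemma~\ref{lem:Polar}(2) now gives
$\ell\xi = 0$, which contradicts the choice of $\ell$.
\end{proof}

\section{Proof of the main theorem}\label{sec:Pf-main}
We now turn to the construction of a stably coherent intermediate ring. From
here on, unless stated otherwise, $(A, \fm)$ denotes any Cohen-Macaulay local
domain of dimension $e \ge 2$ which is essentially of finite type over a
countable field, and $T$ denotes any one-dimensional local domain dominating
$A$.

\subsection{Elementary extensions}\label{sec:Elem}
Our towers will be made of the following local rings on blow-ups of $\Spec(A)$.

\begin{defn}\label{defn:Elem}
Let $g, h_1, \ldots, h_r \in \fm$ be a regular sequence such that
$h_j/g \in \fm_T$ for all $j$. We put
\[
  C = A[u_1, \ldots, u_r]_{(\fm, u_1, \ldots, u_r)}, \qquad
  A' = C/(gu_1 - h_1, \ldots, gu_r - h_r).
\]
We call $A'$ the \emph{elementary extension} of $A$ defined by
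$(g; h_1, \ldots, h_r)$.
\end{defn}

By \eqref{eqn:Arch}, any regular sequence in $\fm$ satisfies the condition
$h_j/g \in \fm_T$ once the $h_j$ are replaced by large powers.

\begin{lem}\label{lem:Elem}
The elements $gu_j - h_j$ form a regular sequence in $C$, and $A'$ is a
Cohen-Macaulay local domain of dimension $e$. The assignment $u_j \mapsto h_j/g$
identifies $A'$ with a subring of $\Frac(A)$ which dominates $A$ and is
dominated by $T$.
\end{lem}
\begin{proof}
The ring $C$ is Cohen-Macaulay of dimension $e+r$. The sequence
$g, gu_1 - h_1, \ldots, gu_r - h_r$ is regular in $C$, and so is each of its
permutations. Hence $A'$ is Cohen-Macaulay of dimension $e$ and $g$ is a
nonzerodivisor in $A'$. As $A'[1/g]$ is a localization of $A$, the ring $A'$
embeds in $\Frac(A)$. Finally, the inverse image of $\fm_T$ in
$A[u_1, \ldots, u_r]$ contains the maximal ideal $(\fm, u_1, \ldots, u_r)$ and
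so equals it. Thus $T$ contains and dominates $A'$.
\end{proof}

The pair $(A', T)$ therefore satisfies our standing hypotheses, and the
construction can be repeated.

\subsection{A key lemma}\label{sec:Key}
For an $A$-module $N$, let $\Gamma_\fm(N)$ be the submodule of elements killed by
a power of $\fm$. The next lemma says that a suitable elementary extension
removes this torsion, and that no $\Tor_1$ appears once it has been removed.

\begin{lem}\label{lem:Key}
Let $A'$ be the elementary extension defined by a pair $(g;h)$ and let $N$ be an
$A$-module. Assume that $g$ and $h$ kill $H = \Gamma_\fm(N)$ and that $h$ is a
nonzerodivisor on $M = N/H$. Then the following hold.
\begin{enumerate}
\item $\Gamma_{\fm_{A'}}(N \otimes_A A') = 0$.
\item If $H = 0$, then $\Tor^A_1(N, A') = 0$.
\end{enumerate}
\end{lem}
\begin{proof}
We write $u = u_1$. By looking at the lowest nonzero coefficient of a
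polynomial, we see that $gu - h$ is a nonzerodivisor on $M[u]$, and hence on
$M \otimes_A C$. Since $C \xrightarrow{gu-h} C$ is a flat resolution of $A'$ over
$A$, we get $\Tor^A_1(M, A') = 0$. This proves (2) and yields an exact sequence
\[
  0 \to H \otimes_A A' \to N \otimes_A A' \to M \otimes_A A' \to 0.
\]

To prove (1), we check that $u$ is a nonzerodivisor on the two outer terms. This
is clear for $H \otimes_A A' = H \otimes_A C$. Suppose next that
$up = (gu-h)q$ with $p, q \in M[u]$. Then $hq(0) = 0$, so $q = uq_1$ for some
$q_1 \in M[u]$, and $p = (gu-h)q_1$. Hence $u$ is a nonzerodivisor on
$M[u]/(gu-h)M[u]$ and on its localization $M \otimes_A A'$.
\end{proof}

\subsection{A stably coherent intermediate ring}\label{sec:Stable}
Let $x = (x_1, \ldots, x_e)$ be a tuple of elements in a ring. We say that a
chain of primes $\fp_0 \subset \cdots \subset \fp_e$ is \emph{adapted} to $x$ if
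$x_j \in \fp_j \setminus \fp_{j-1}$ for $1 \le j \le e$. A ring has dimension
less than $e$ exactly when no tuple admits an adapted chain.

In a Noetherian domain of dimension $e$, only finitely many chains are adapted
to a given $x$. Indeed, such a chain cannot be lengthened, so $\fp_0 = 0$ and
$\fp_j$ is minimal over $\fp_{j-1} + (x_j)$. For the same reason, $\fp_j$ has
height $j$.

\begin{prop}\label{prop:Stable}
There exists a stably coherent local ring $R$ of dimension $e-1$ with
$A \subset R \subset T$. If $A$ is normal and $e \ge 3$, then $R$ can be chosen
to be integrally closed.
\end{prop}
\begin{proof}
Since $F = \Frac(A)$ is countable, we can enumerate all pairs $(s, \sigma)$ in
which $s \ge 0$ and $\sigma$ is a finite subset of $F[t_1, \ldots, t_s]$. We also
enumerate all tuples $x \in F^e$. In order to bound the dimension from below, we
fix a prime $\fq \subset A$ of height $e-2$ and a discrete valuation ring $V$ of
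$\Frac(A/\fq)$ which dominates $A/\fq$. Let $\rho \colon A_\fq \to \Frac(A/\fq)$
be the residue map.

\vskip .2cm

{\bf Step~1.}
We construct a tower of elementary extensions
$A = A_0 \subset A_1 \subset \cdots$, with maximal ideals $\fm_i$, such that
\begin{equation}\label{eqn:Protect}
  A_i \subset A_\fq, \qquad \rho(A_i) \subset V, \qquad
  \rho(\fm_i) \subset \fm_V.
\end{equation}
Suppose that $A_i$ has been constructed. Its localization at
$\fq_i = A_i \cap \fq A_\fq$ is $A_\fq$, so $\fq_i$ has height $e-2$.

For each of the first $i$ pairs $(s, \sigma)$ such that
$\sigma \subset A_i[t_1, \ldots, t_s]$, we consider the module
\[
  N_{i,\sigma} = A_i[t_1, \ldots, t_s]/(\sigma).
\]
It is a Noetherian ring. We can therefore choose $c \ge 1$ so that $\fm_i^c$
kills all the modules $\Gamma_{\fm_i}(N_{i,\sigma})$. Moreover,
$N_{i,\sigma}/\Gamma_{\fm_i}(N_{i,\sigma})$ has finitely many associated primes
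in $A_i[t_1, \ldots, t_s]$, and none of them contains $\fm_i$.

Let $\sP$ be the finite set of primes which occur as $\fp_{e-1}$ in a chain of
$A_i$ adapted to one of the first $i$ tuples $x$. Tuples not contained in $A_i$
are ignored here. We put
\[
  \fa = \fm_i^c \cap \bigcap_{\fp \in \sP} \fp.
\]
The primes containing $\fa$ are $\fm_i$ and the members of $\sP$. They have
height at least $e-1$, so we can choose $g \in \fa \setminus \fq_i$. By prime
avoidance, we then choose $h \in \fm_i^c$ outside the following non-maximal
primes.
\begin{enumerate}
\item[(a)] The associated primes of $A_i/gA_i$.
\item[(b)] The members of $\sP$.
\item[(c)] The contractions to $A_i$ of the associated primes of the modules
$N_{i,\sigma}/\Gamma_{\fm_i}(N_{i,\sigma})$.
\end{enumerate}

By (a), the sequence $g, h$ is regular. After replacing $h$ by a power, we have
$h/g \in \fm_T$ and $\rho(h/g) \in \fm_V$. We let $A_{i+1}$ be the elementary
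extension defined by $(g;h)$. The ring $A_i[h/g]$ is contained in $A_\fq$, and
$\rho$ maps its elements outside $(\fm_i, h/g)$ to units of $V$. Hence
\eqref{eqn:Protect} holds for $A_{i+1}$. We set $R = \bigcup_i A_i$. It is a local
ring between $A$ and $T$.

\vskip .2cm

{\bf Step~2.}
We show that $R$ is stably coherent. We write $t = (t_1, \ldots, t_s)$ and let
$\sigma \subset R[t]$ be a finite set. There exists $j$ such that $(s, \sigma)$ is
taken into account at every stage $i \ge j$. At these stages,
Lemma~\ref{lem:Key} applies to $N_{i,\sigma}$ by (c) and the choice of $c$. Since
$N_{i+1,\sigma} = N_{i,\sigma} \otimes_{A_i} A_{i+1}$, its first part gives
$\Gamma_{\fm_i}(N_{i,\sigma}) = 0$ for $i > j$. Its second part then shows that
\[
  \sigma A_i[t] \otimes_{A_i} A_{i+1} \to \sigma A_{i+1}[t]
\]
is an isomorphism for $i > j$. Passing to the colimit, we get
$\sigma R[t] \cong \sigma A_{j+1}[t] \otimes_{A_{j+1}[t]} R[t]$. This module is
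finitely presented because $A_{j+1}[t]$ is Noetherian.

\vskip .2cm

{\bf Step~3.}
We compute the dimension. By \eqref{eqn:Protect}, the localization of $R$ at the
non-maximal prime $R \cap \fq A_\fq$ is $A_\fq$. Hence $\dim(R) \ge e-1$.

Suppose that $R$ has a chain $\fp_0 \subset \cdots \subset \fp_e$ adapted to a
tuple $x$. We take a stage $i$ at which $x$ is taken into account, and let
$(g;h)$ be the pair chosen there. The contraction of the chain to $A_i$ is
adapted to $x$, so $\fp_{e-1} \cap A_i \in \sP$. Thus $g \in \fp_{e-1}$ and
$h \notin \fp_{e-1}$. This is impossible because $h \in gR$. We conclude that
$\dim(R) = e-1$.

\vskip .2cm

{\bf Step~4.}
Assume finally that $e \ge 3$ and that $A_i$ is normal. We refine the choices in
Step~1 so that $A_{i+1}$ is normal. By induction, this proves the last assertion.

By Flenner's local Bertini theorem (see \cite[Satz~2.1]{Flenner} and
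\cite{Trivedi}), we can choose $g \in \fa \setminus \fq_i$ such that $g$ is not in
the symbolic square $\fr^{(2)}$ of any prime $\fr \not\supset \fa$. The singular
locus of $A_i$ contains only finitely many primes of height two. They are not
maximal, and we require $h$ to avoid them as well.

Since $A_{i+1}$ is Cohen-Macaulay and $A_{i+1}[1/g]$ is a localization of $A_i$,
Serre's criterion reduces us to proving regularity at the minimal primes of
$gA_{i+1}$. Let $C = A_i[u]_{(\fm_i, u)}$. These primes are the images of the ideals
$\fr C$, where $\fr \subset A_i$ is minimal over $(g,h)$. Such an $\fr$ has height
two. It does not contain $\fa$, by (b) and the inequality $e \ge 3$. Our choices
thus ensure that $(A_i)_\fr$ is regular and that $g$ is nonzero in its cotangent
space. The local ring $C_{\fr C}$ is then regular, and its cotangent space is
obtained from that of $(A_i)_\fr$ by adjoining the indeterminate $u$ to the
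residue field. The class of $gu - h$ in this space is nonzero. Therefore
$C_{\fr C}/(gu-h)$ is regular, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}\label{sec:Pf-main*}
Let $A \subset T$ be the rings of \S~\ref{sec:K-thry}. By \S~\ref{sec:Hyper} and
Lemma~\ref{lem:T}, we can apply Proposition~\ref{prop:Stable} with $e = d+1$. We
obtain a stably coherent local domain $R$ of dimension $d$ with
$A \subset R \subset T$, which is integrally closed if $d \ge 2$. The two nonzero
maps of Proposition~\ref{prop:Survive} factor through $K_{-d-1}(R)$ and
$NK_{-d}(R)$, respectively. These groups are therefore nonzero.
\qed

\begin{remk}\label{remk:Normal}
We recall why a one-dimensional integrally closed coherent local domain $R$ is a
valuation ring. Let $J$ be a nonzero finitely generated ideal and put
$L = JJ^{-1}$. By coherence, $J^{-1}$ and $L$ are finitely generated, so
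$L^{-1} = (J^{-1} : J^{-1}) = R$. Suppose that $L \neq R$. We take
$0 \neq g \in L$ and the least $n \ge 1$ with $L^n \subset gR$. Any
$a \in L^{n-1} \setminus gR$ then gives $a/g \in L^{-1} \setminus R$, a
contradiction. Hence $J$ is invertible, and so principal.
\end{remk}

\section{Coherent rings of dimension one}\label{sec:Dim-one}
We keep the hypotheses on $A \subset T$ made at the start of
\S~\ref{sec:Pf-main}. To bring the dimension down to one, we shall use the
elementary extensions for which $g, h_1, \ldots, h_{e-1}$ is a system of
parameters. We call these extensions \emph{full}.

\subsection{Base change along a full extension}\label{sec:Full}
The following lemma takes the place of Lemma~\ref{lem:Key}. The zero module is
regarded as having infinite depth.

\begin{lem}\label{lem:Full}
Let $A'$ be the full elementary extension defined by
$(g; h_1, \ldots, h_{e-1})$.
\begin{enumerate}
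\item The $A'$-module $A'/\fm A'$ has depth $e-1$. If $N$ is any $A$-module
killed by $g$, then $N \otimes_A A'$ has a finite filtration whose quotients are
direct sums of copies of $A'/\fm A'$.
\item If $L$ is a finitely generated $A$-module of depth at least $e-1$, then
$\Tor^A_j(L, A') = 0$ for $j > 0$ and $L \otimes_A A'$ has depth at least $e-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $A'/\fm A' = C/\fm C$ is regular of dimension $e-1$. If $gN = 0$, then
$N \otimes_A A' = \bar{N} \otimes_A C$, where
$\bar{N} = N/(h_1, \ldots, h_{e-1})N$. The module $\bar{N}$ is killed by a power
of $\fm$ and $C$ is flat over $A$. The $\fm$-adic filtration of $\bar{N}$ now
gives (1).

For (2), we choose an exact sequence $0 \to M \to G \to L \to 0$ with $G$ finite
free. Then $M$ has depth at least $e$. Hence
$g, gu_1 - h_1, \ldots, gu_{e-1} - h_{e-1}$ is a regular sequence on
$M \otimes_A C$ in any order, unless $M = 0$. Using the Koszul resolution of $A'$
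over $C$, we get $\Tor^A_j(M, A') = 0$ for $j > 0$. We also see that
$M \otimes_A A'$ has depth at least $e$ and has no $g$-torsion. The kernel of
$M \otimes_A A' \to G \otimes_A A'$ is $g$-power torsion because $A'[1/g]$ is flat
over $A$. This kernel is therefore zero, and both assertions follow.
\end{proof}

\begin{prop}\label{prop:Dim-one}
There exists a one-dimensional local ring $R$ with $A \subset R \subset T$ such
that $R$ and $R[t]$ are coherent.
\end{prop}
\begin{proof}
We choose a sequence $(b_i)_{i \ge 0}$ in which every element of
$\Frac(A)^\times$ occurs infinitely often, and put $A_0 = A$. Given
$(A_i, \fm_i)$, we let $g_i = b_i$ if $b_i \in \fm_i$. Otherwise, we let $g_i$ be
any nonzero element of $\fm_i$. We define $A_{i+1}$ to be a full elementary
extension of $A_i$ with first parameter $g_i$, and set $R = \bigcup_i A_i$.

The ideal $g_iA_{i+1}$ contains a power of $\fm_i$. Every nonzero $g \in \fm_R$
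equals $g_i$ for infinitely many $i$, so the radical of $gR$ is $\fm_R$. Thus
$\dim(R) = 1$.

Let $J \subset R[t]$ be a nonzero finitely generated ideal. We can write
$J \cdot \Frac(R)[t] = (p)$ for a polynomial $p$, and choose $0 \neq a \in R$ such
that $ap^{-1}J \subset R[t]$. Replacing $J$ by the isomorphic ideal $ap^{-1}J$, we
may assume that $J$ has a finite generating set $\sigma$ which contains a nonzero
element $g \in \fm_R$. We choose $i$ such that $\sigma \subset A_i[t]$ and
$g_i = g$.

We put $L = A_{i+1}/\fm_iA_{i+1}$. By Lemma~\ref{lem:Full}(1), this module has
depth $e-1$, and $N = A_{i+1}[t]/(\sigma)$ has a finite filtration whose quotients
are direct sums of copies of $L$. Applying Lemma~\ref{lem:Full}(2) at each later
stage and passing to the colimit, we get $\Tor^{A_{i+1}}_j(L, R) = 0$ for $j > 0$.
Hence $\Tor^{A_{i+1}}_1(N, R) = 0$, and so
$J \cong \sigma A_{i+1}[t] \otimes_{A_{i+1}[t]} R[t]$ is finitely presented. This
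shows that $R[t]$ is coherent. So is its quotient $R = R[t]/(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Dim-one}}\label{sec:Pf-dim-one}
We apply Proposition~\ref{prop:Dim-one} to the rings $A \subset T$ of
\S~\ref{sec:K-thry}, formed with $d = n$. The groups $K_{-n-1}(R)$ and
$NK_{-n}(R)$ of the resulting ring are nonzero by
Proposition~\ref{prop:Survive}.
\qed

\subsection{Proofs of the applications}\label{sec:Pf-app}
To treat a general one-dimensional domain, we need enough Cohen-Macaulay
subrings. Blowing up parameter ideals to gain depth is the basic device of
Macaulayfication (see \cite{Kawasaki}). In our situation, one full extension
suffices.

\begin{lem}\label{lem:CM}
Let $T$ be a one-dimensional local domain containing a countable field $k$, and
let $S \subset T$ be a finite subset. Then $T$ dominates a Cohen-Macaulay local
domain which contains $S$, is essentially of finite type over $k$, and has
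fraction field $k(S)$.
\end{lem}
\begin{proof}
We choose a Noether normalization $P_0 \subset k[S]$ and let $P$ be the
localization of $P_0$ at $\fm_T \cap P_0$. The subring $B = P[S]$ of $T$ is a
finite torsion-free $P$-module. If $\dim(P) \le 1$, then $B$ is Cohen-Macaulay and
we take its localization at $\fm_T \cap B$.

Assume that $e = \dim(P) \ge 2$. We embed the $P$-module $B$ in a finite free
module $G$ so that $N = G/B$ is killed by a nonzero element $g \in \fm_P$. Let
$P'$ be a full elementary extension of $P$ with first parameter $g$. Since
$\Frac(P') = \Frac(P)$, the subring $B' = P'[S]$ of $T$ is the quotient of
$B \otimes_P P'$ by its torsion submodule. We thus have an exact sequence
\[
  0 \to B' \to G \otimes_P P' \to N \otimes_P P' \to 0.
\]
The last term has depth at least $e-1$ by Lemma~\ref{lem:Full}(1). Hence the
finite $P'$-algebra $B'$ has depth $e$ over $P'$, and so it is a Cohen-Macaulay
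ring. Its localization at $\fm_T \cap B'$ has the required properties.
\end{proof}

{\bf Proof of Theorem~\ref{thm:Approx}:}
We enlarge $S$ so that it contains a nonzero element of $\fm_T$ and, in case (2),
a transcendence basis of $\Frac(T)$ over $k$. Let $A$ be the ring given by
Lemma~\ref{lem:CM}. It has positive dimension. For (1), we take $R = A$ if
$\dim(A) = 1$ and apply Proposition~\ref{prop:Dim-one} otherwise. In case (2), the
residue field of $A$ is $k$, so $\dim(A) = e$ and Proposition~\ref{prop:Stable}
applies.
\qed

\vskip .3cm

{\bf Proof of Corollary~\ref{cor:Char-p}:}
Let $k$ be an algebraic closure of ${\mathbb F}_p$. By
\cite[Thm.~2 and \S~2]{Kelly}, there is a one-dimensional local $k$-domain $T$
with residue field $k$ and fraction field $k(x_1, \ldots, x_{d+1})$ such that
$K_{-d-1}(T) \cong \Z$. A generator of this group comes from $k[S]$ for a finite
subset $S \subset T$. If $R$ is either of the two rings supplied by
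Theorem~\ref{thm:Approx} (both contain $k$ by construction), then
$K_{-d-1}(R) \to K_{-d-1}(T) \cong \Z$ is surjective, and hence split.
\qed

\end{document}
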